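\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage[top=35mm, bottom=35mm, left=32mm, right=32mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\RP}{\mathbf{RP}^{[d]}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}

\begin{document}
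\title[Mean diameters and regularity of higher order]{Mean diameters, fibre distributions and regularity of higher order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the statistical behaviour of the iterates of a small ball in an arbitrary minimal system. As the radius tends to zero, their distribution in the hyperspace converges to that of a Haar-random fibre of the maximal equicontinuous factor. In particular, the mean diameter converges to the integral of the diameters of the fibres. We prove this law for the maximal $d$-step pro-nilfactor for every $d$, using averages along cubes, and for $d=1$ we prove it for all countable amenable groups. It contains the characterizations of regularity and almost automorphy due to Garc\'{\i}a-Ramos, J\"ager and Ye, and extends them to all orders. We also characterize the regular extensions of systems of order $d$ without assuming minimality, and show by an example that the uniformity in this characterization is necessary when $d\ge2$.
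\end{abstract}
\maketitle

\section{Introduction}

A basic way to classify a minimal topological dynamical system $(X,T)$ is to ask how far the map $\pi_{eq}:X\to X_{eq}$ onto its maximal equicontinuous factor is from being injective. Several answers can be read from the average behaviour of nearby orbits. By work of Li, Tu and Ye \cite{LTY} and of Downarowicz and Glasner \cite{DG}, $\pi_{eq}$ is a measure-theoretic isomorphism exactly when the system is mean equicontinuous. Garc\'{\i}a-Ramos, J\"ager and Ye \cite{GJY} treated two stronger properties by following a whole ball $B_\delta(x)$ instead of a pair of points. They proved that $\pi_{eq}$ is \emph{regular} (almost every fibre is a point) exactly when the system is \emph{diam-mean equicontinuous} (the sets $T^nB_\delta(x)$ have small diameter on average). They also proved that, for mean equicontinuous systems, $\pi_{eq}$ is almost 1-1 exactly when the system is \emph{frequently stable} (these sets are small with positive frequency).

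Both results have since been extended. Xu and Hu \cite{XH} removed mean equicontinuity from the second one. Haupt \cite{H} obtained finite-to-one versions for abelian groups, and Haupt, J\"ager and Liu \cite{HJL} characterized regular finite-to-one extensions for amenable actions satisfying the local Bronstein condition. Hauser \cite{Ha} showed that Banach diam-mean equicontinuity is equivalent to regularity for all actions of amenable groups, minimal or not.
\medskip

These characterizations decide whether a certain quantity vanishes, and they concern only the first member $X_1=X_{eq}$ of the tower of maximal $d$-step pro-nilfactors $\pi_d:X\to X_d$. In this paper we compute the quantity, and we do so for every member of the tower. The simplest case of the result is that, for every minimal system and every $x\in X$,
\begin{equation}\label{e.intro}
\lim_{\delta\to0}\limsup_{N\to\infty}\frac1N\sum_{n=1}^N\diam(T^nB_\delta(x))=\int\diam(\pi_{eq}^{-1}(y))\,d\nu_{eq}(y),
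\end{equation}
where $\nu_{eq}$ is the invariant measure of $X_{eq}$. The same holds with $\liminf$, and with any continuous function on the hyperspace in place of the diameter.

For higher orders we replace an orbit by a cube of iterates. Suppose that the orbit of a point is known up to an error $\delta$ at all but the last vertex of a cube of times, and consider its possible positions at the last vertex. For $d=1$ they form the set $T^nB_\delta(x)$, and for $d=2$ the set
\[
T^{a+b}\big(B_\delta(x)\cap T^{-a}B_\delta(T^ax)\cap T^{-b}B_\delta(T^bx)\big).
\]
Our main result (Theorem \ref{t.main}) says that, as $\delta\to0$, these sets are distributed like a random fibre of $\pi_d$, uniformly in $x$. Defining diam-mean equicontinuity and frequent stability of order $d$ by means of these sets, we obtain for each $d$ the following hierarchy of minimal systems (Corollaries \ref{c.regular} and \ref{c.almost}, which also cover finite fibres):\medskip

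order $d$ ($\Leftrightarrow$ $\pi_d$ is a conjugacy)

$\Rightarrow$ diam-mean equicontinuous of order $d$ ($\Leftrightarrow$ $\pi_d$ is regular)

$\Rightarrow$ frequently stable of order $d$ ($\Leftrightarrow$ $\pi_d$ is almost 1-1).\medskip

We then examine the hypotheses. The limit law fails without minimality. The characterization of regularity remains true for every homeomorphism and every $d$, provided that the averages are small uniformly in the base point (Theorem \ref{t.nonminimal}). For $d\ge2$ this uniformity cannot be omitted (Example \ref{x.uniform}). For $d=1$ the limit law holds for all minimal actions of countable amenable groups (Theorem \ref{t.amenable}), so the local Bronstein condition is not needed to characterize regular finite-to-one extensions. For $d\ge2$ we treat only a single transformation.
\medskip

Limit measures on the hyperspace were used in this context by Xu and Hu \cite{XH}. Our passage from measurable to topological information rests on the continuity of dual functions, an idea of Host and Kra \cite{HK09} and Host, Kra and Maass \cite{HKM}, and on a theorem of Huang, Shao and Ye \cite{HSY}. In the amenable case we use an argument of McMahon \cite{M} instead. Among related results, Cai and Shao \cite{CS} studied topological characteristic factors along cubes, and Ye and Yu \cite{YY} connected sensitivity with higher order almost automorphy. Polynomial return times in $X$ and in its pro-nilfactors are compared, up to sets that are not piecewise syndetic, in \cite{GKLMRR,K}.
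\medskip

Section 2 fixes notation and states the results that we quote. Section 3 contains two lemmas on cubes in pro-nilsystems. In Section 4 we prove the limit law, and in Section 5 we derive the characterizations. Non-minimal systems are discussed in Section 6 and amenable groups in Section 7.

\section{Preliminaries}

\subsection{Averages over $\Z^d$}
A \textbf{box} $F\subset\Z^d$ is a product of finite intervals. We write $F\to\infty$ if its shortest side tends to infinity, and $\E_{n\in F}$ for the average over $F$. The \textbf{upper} and \textbf{lower Banach means} of a bounded function $b$ on $\Z^d$ are
\[
M^*(b)=\limsup_{F\to\infty}\E_{n\in F}\,b(n),\qquad M_*(b)=\liminf_{F\to\infty}\E_{n\in F}\,b(n).
\]
Applied to indicator functions they give the Banach densities $BD^*$ and $BD_*$. The \textbf{empirical measure} of a family $(\xi_n)_{n\in F}$ is the average of the Dirac masses at the points $\xi_n$.

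\subsection{Topological dynamics}
A \textbf{topological dynamical system (t.d.s.)} $(X,T)$ is a homeomorphism of a compact metric space. Non-invertible maps are covered by Remark \ref{r.noninv}. We write $T$ for all transformations and $\rho$ for all metrics. Open and closed balls are denoted by $B_\delta(x)$ and $\bar B_\delta(x)$. A factor map $\pi:X\to Y$ is \textbf{regular} if $\pi^{-1}(y)$ is a singleton for $\nu$-a.e.\ $y$, for every invariant probability measure $\nu$ on $Y$.

Let $2^X$ be the space of non-empty closed subsets of $X$ with the Hausdorff metric. A function $\Phi:2^X\to\R$ is \textbf{monotone} if $A\subset A'$ implies $\Phi(A)\le\Phi(A')$. If $A$ is not closed we put $\Phi(A)=\Phi(\overline A)$. The multivariate diameters of \cite{H,HJL},
\[
\diam_{r+1}(A)=\sup_{x_0,\dots,x_r\in A}\ \min_{i\ne j}\rho(x_i,x_j)\qquad(r\in\N),
\]
are continuous and monotone. We have $\diam_2=\diam$, and $\diam_{r+1}(A)=0$ if and only if $\#A\le r$.

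\begin{lem}\label{l.usc}
Let $\pi:X\to Y$ be a factor map and let $\Phi$ be continuous and monotone. For $\eta\ge0$ the function $\varphi_\eta(y)=\Phi(\pi^{-1}\bar B_\eta(y))$ is upper semicontinuous, and $\varphi_\eta(y)$ decreases to $\Phi(\pi^{-1}(y))$ as $\eta\downarrow0$.
\end{lem}
\begin{proof}
If $y_i\to y$, every limit point of the sets $\pi^{-1}\bar B_\eta(y_i)$ in $2^X$ is contained in $\pi^{-1}\bar B_\eta(y)$. For the second claim, a decreasing family of compact sets converges to its intersection.
\end{proof}

\subsection{Systems of order $d$}
Put $X^{[d]}=X^{\{0,1\}^d}$, $\zero=(0,\dots,0)$ and $\one=(1,\dots,1)$. For $n\in\Z^d$ and $x\in X$ let
\[
c_n(x)=(T^{n\cdot\om}x)_{\om\in\{0,1\}^d}\in X^{[d]}.
\]
A pair $(x,x')$ is \textbf{regionally proximal of order $d$}, written $(x,x')\in\RP$, if there are $u_i\to x$, $u_i'\to x'$ and $n_i\in\Z^d$ such that $\rho(T^{n_i\cdot\om}u_i,T^{n_i\cdot\om}u_i')\to0$ for every $\om\ne\zero$. Proximal pairs belong to $\RP$, and factor maps send $\RP$ into $\RP$. A t.d.s.\ is \textbf{of order $d$} if $\RP$ is the diagonal. Such systems are distal. They are closed under subsystems and countable products, so every t.d.s.\ has a \textbf{maximal factor of order $d$}, denoted by $\pi_d:X\to X_d$. For $d=1$ this is the maximal equicontinuous factor.

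\begin{thm}\label{t.top}
Let $(X,T)$ be minimal.
\begin{enumerate}
\item {\rm(\cite{HKM,SY})} $\pi_d(x)=\pi_d(x')$ if and only if $(x,x')\in\RP$. A minimal system is of order $d$ if and only if it is an inverse limit of minimal $d$-step nilsystems. In particular $X_d$ has a unique invariant measure $\nu_d$.
\item {\rm(\cite{HSY})} If $\pi_d(x)=\pi_d(x')$ and $z$ is a point of a minimal system of order $d$, then $(x',z)$ lies in the orbit closure of $(x,z)$.
\end{enumerate}
\end{thm}

In \cite{HSY}, part (2) is phrased as follows: for each neighbourhood $U$ of $x'$, the set $\{k:T^kx\in U\}$ meets every Nil$_d$ Bohr$_0$-set. By (1), the return times of $z$ to any of its neighbourhoods form such a set.

\begin{thm}\label{t.HK}
In the following statements $F$ ranges over boxes in $\Z^{d+1}$.
\begin{enumerate}
\item {\rm(\cite[Section 5]{HK09}, \cite[Chapter 12]{HK18})} If $Z$ is a minimal system of order $d$ and $G\in C(Z^{[d+1]})$, then $\E_{n\in F}G(c_n(z))$ converges uniformly in $z\in Z$ as $F\to\infty$.
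\item {\rm(\cite{HK05}, \cite[Appendix A]{HKM})} Let $\mu$ be an ergodic measure of a t.d.s.\ $(X,T)$. There are a minimal system $Z'$ of order $d$ and a measure-theoretic factor map $p':X\to Z'$ with the following property. If $h_\om\in L^\infty(\mu)$ for $\om\in\{0,1\}^{d+1}$ and $\E(h_\om\mid Z')=0$ for some $\om$, then
\[
\lim_{F\to\infty}\E_{n\in F}\int\prod_\om h_\om\circ T^{n\cdot\om}\,d\mu=0.
\]
\end{enumerate}
\end{thm}

For a nilsystem, part (1) expresses the fact that, for every $z$, the set of dynamical cubes with first vertex $z$ is uniquely ergodic under the face transformations. It passes to inverse limits by uniform approximation. Part (2) combines the Host--Kra structure theorem with the control of cubic averages by the seminorm of order $d+1$.

\section{Cubes in systems of order $d$}

In this section we show that, in a pro-nilsystem, cubic correlations of non-negative measurable functions are almost surely positive whenever the supports of these functions allow it.

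Fix a minimal system $Z$ of order $d$ with invariant measure $\theta$. Let $\J$ be the compact space of probability measures on $Z^{[d]}$ all of whose one-dimensional marginals equal $\theta$. For bounded Borel functions $f_\om$ on $Z$, the map $m\mapsto m(\bigotimes_\om f_\om)$ is continuous on $\J$, as one sees by approximating each $f_\om$ in $L^1(\theta)$. For $n\in\Z^d$ put
\[
m_n=(c_n)_*\theta\in\J.
\]

\begin{lem}\label{l.lambda}
There are probability measures $\lambda_z$ on $Z^{[d]}\times\J$, depending continuously on $z\in Z$, such that for every continuous $H$
\[
\lim_{F\to\infty}\E_{n\in F}H(c_n(z),m_n)=\int H\,d\lambda_z\qquad\text{uniformly in }z.
\]
\end{lem}
\begin{proof}
Let $G\in C(Z^{[d]})$ be real and put $g_n=G\circ c_n$. Since $(c_n(z),c_n(T^kz))=c_{(n,k)}(z)$, Theorem \ref{t.HK}(1) gives $\psi\in C(Z)$ such that
\begin{equation}\label{e.psi}
\E_{n\in F}\E_{k\in I}\,g_n(z)g_n(T^kz)\to\psi(z)
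\end{equation}
uniformly in $z$, as the box $F$ and the interval $I$ tend to infinity. Put $g_n^L(z)=\E_{0\le j<L}\,g_n(T^jz)$. This is a continuous function of $c_n(z)$, and the function does not depend on $n$. Below, $o(1)$ refers to $L,F\to\infty$ and is uniform in $z$.

Apply \eqref{e.psi} at $T^jz$ with $I=[-j,L-j)$. By unique ergodicity,
\[
\E_{n\in F}\,g_n^L(z)^2=\E_{0\le j<L}\,\psi(T^jz)+o(1)=\int\psi\,d\theta+o(1).
\]
For fixed $n$ we have $\E_{k\in I}\,g_n(T^kz)\to m_n(G)$ as $I\to\infty$. Hence \eqref{e.psi} also gives $\E_{n\in F}\,g_n(z)m_n(G)=\psi(z)+o(1)$. Averaging this over $z,Tz,\dots,T^{L-1}z$, and integrating it against $\theta$, we obtain respectively
\[
\E_{n\in F}\,g_n^L(z)m_n(G)=\int\psi\,d\theta+o(1),\qquad \E_{n\in F}\,m_n(G)^2=\int\psi\,d\theta+o(1).
\]
Therefore
\begin{equation}\label{e.approx}
\E_{n\in F}\,|g_n^L(z)-m_n(G)|^2=o(1).
\end{equation}

Now let $H(a,m)=G_0(a)\,m(G_1)\cdots m(G_s)$ with continuous $G_i$. By \eqref{e.approx}, we can replace $H(c_n(z),m_n)$ by a continuous function of $c_n(z)$ alone, with an error in the averages that is as small as we like for all $z$ and all large $F$. The averages of the latter function converge uniformly by Theorem \ref{t.HK}(1). So the averages of $H$ are uniformly Cauchy. By the Stone--Weierstrass theorem this extends to all continuous $H$. The limit is a uniform limit of continuous functions of $z$, and so it is continuous.
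\end{proof}

Write the points of $Z^{[d]}\times\J$ as $(a,m)$. The law $\lambda$ of $m$ under $\lambda_z$ does not depend on $z$, since $m_n$ does not. We record three further properties.
\begin{itemize}
\item[(a)] Under $\lambda_z$ we have $a_\zero=z$, and $a_\om$ has law $\theta$ for each $\om\ne\zero$. This follows from unique ergodicity.
\item[(b)] For bounded Borel $H$ we have $\iint H\,d\lambda_z\,d\theta(z)=\iint H(a,m)\,dm(a)\,d\lambda(m)$. For continuous $H$ this follows by averaging the identity $\int H(c_n(z),m_n)\,d\theta(z)=\int H(a,m_n)\,dm_n(a)$.
\item[(c)] The measure $\lambda$ is invariant under the reflections $\om_i\mapsto1-\om_i$ of the cube. Indeed, the $i$-th reflection sends $c_n(z)$ to $c_{n'}(T^{n_i}z)$, where $n'$ is $n$ with the sign of $n_i$ changed. Thus it sends $m_n$ to $m_{n'}$.
\end{itemize}

\begin{lem}\label{l.support}
Let $f_\om:Z\to[0,1]$, $\om\in\{0,1\}^d$, be Borel functions, and let $S_\om$ be the support of the measure $f_\om\theta$. For every $z\in Z$ and $\lambda_z$-a.e.\ $(a,m)$,
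\[
a\in\prod_\om S_\om\quad\Longrightarrow\quad m\Big(\bigotimes_\om f_\om\Big)>0.
\]
\end{lem}
\begin{proof}
For a Borel set $C\subset\J$ and Borel functions $g_\om:Z\to[0,1]$, consider
\[
D(z)=\int1_C(m)\prod_{\om\ne\zero}g_\om(a_\om)\,d\lambda_z(a,m).
\]
Approximate $1_C$ in $L^1(\lambda)$ and the $g_\om$ in $L^1(\theta)$ by continuous functions with values in $[0,1]$. By (a), the resulting error in $D(z)$ is at most the sum of the $L^1$ errors, whatever $z$ is. So $D$ is continuous by Lemma \ref{l.lambda}. By (a) and (b),
\begin{equation}\label{e.dual}
\int g_\zero D\,d\theta=\int_Cm\Big(\bigotimes_\om g_\om\Big)\,d\lambda(m).
\end{equation}
If \eqref{e.dual} vanishes, then $D$ vanishes everywhere on $\supp(g_\zero\theta)$. Hence \eqref{e.dual} still vanishes when $g_\zero$ is replaced by the indicator of this support. Since $C$ is arbitrary, (c) shows that the same replacement is allowed at any vertex.

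Take $C=\{m:m(\bigotimes_\om f_\om)=0\}$ and $g_\om=f_\om$, so that \eqref{e.dual} vanishes. Replace $f_\om$ by $1_{S_\om}$ at the vertices $\om\ne\zero$, one after another. The resulting function
\[
D(z)=\lambda_z\{m\in C\text{ and }a_\om\in S_\om\text{ for all }\om\ne\zero\}
\]
vanishes on $S_\zero$. As $a_\zero=z$ almost surely, this is the assertion.
\end{proof}

\section{The limit law}

In this section we prove the main theorem. We first introduce the sets that take the place of $T^nB_\delta(x)$.

\begin{defn}
Let $(X,T)$ be a t.d.s.\ and $d\in\N$. For $x\in X$, $\delta>0$ and $n\in\Z^d$, the \textbf{prediction set} is
\[
P^n_\delta(x)=\{T^{n\cdot\one}u:\ u\in X,\ \rho(T^{n\cdot\om}u,T^{n\cdot\om}x)<\delta\text{ for all }\om\ne\one\}.
\]
For $\Phi\in C(2^X)$ put
\[
M^+_\delta(\Phi)=\limsup_{F\to\infty}\,\sup_{x\in X}\E_{n\in F}\Phi(P^n_\delta(x)),\qquad
M^-_\delta(\Phi)=\liminf_{F\to\infty}\,\inf_{x\in X}\E_{n\in F}\Phi(P^n_\delta(x)).
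\]
\end{defn}

For $d=1$ we have $P^n_\delta(x)=T^nB_\delta(x)$. At any point $x$, every limit of the averages over $[1,N]^d$ lies between $M^-_\delta(\Phi)$ and $M^+_\delta(\Phi)$.

The upper bound does not require minimality.

\begin{lem}\label{l.upper}
Let $\pi:X\to Y$ be a factor map onto a system of order $d$.
\begin{enumerate}
\item For every $\eta>0$ there is $\delta>0$ such that $P^n_\delta(x)\subset\pi^{-1}B_\eta(\pi T^{n\cdot\one}x)$ for all $x$ and $n$.
\item If $\Phi$ is continuous and monotone, there is an invariant probability measure $\nu$ on $Y$ with $\lim_{\delta\to0}M_\delta^+(\Phi)\le\int\Phi(\pi^{-1}(y))\,d\nu(y)$.
\end{enumerate}
\end{lem}
\begin{proof}
If (1) fails, there are $y_i,y_i'\in Y$ and $n_i\in\Z^d$ with $\rho(T^{n_i\cdot\om}y_i,T^{n_i\cdot\om}y_i')\to0$ for $\om\ne\one$, while this distance is at least $\eta$ for $\om=\one$. Using the vectors $-n_i$, we see that any limit point of $(T^{n_i\cdot\one}y_i,T^{n_i\cdot\one}y_i')$ is an off-diagonal element of $\RP$. This is a contradiction.

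The limit $\ell$ in (2) exists by monotonicity. Choose $x_N\in X$ and $F_N\to\infty$ with $\E_{n\in F_N}\Phi(P^n_{1/N}(x_N))>\ell-1/N$. Along a subsequence, the empirical measures of $(\pi T^{n\cdot\one}x_N)_{n\in F_N}$ converge to an invariant measure $\nu$. By (1) and Lemma \ref{l.usc}, $\ell\le\int\varphi_\eta\,d\nu$ for every $\eta>0$. Let $\eta\to0$.
\end{proof}

The next lemma transfers the lower bound to the setting of Section 3.

\begin{lem}\label{l.transfer}
Let $(X,T)$ be minimal and let $\mu$ be an ergodic measure. There are a minimal system $Z$ of order $d$ with invariant measure $\theta$, a factor map $q:Z\to X_d$, and Borel functions $f_U:Z\to[0,1]$ indexed by the open sets $U\subset X$, such that:
\begin{enumerate}
\item $q^{-1}(\pi_dU)\subset\supp(f_U\theta)$;
\item for all open sets $U_\om$, $\om\in\{0,1\}^d$,
\[
\lim_{F\to\infty}\E_{n\in F}\Big|\mu\Big(\bigcap_\om T^{-n\cdot\om}U_\om\Big)-m_n\Big(\bigotimes_\om f_{U_\om}\Big)\Big|=0.
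\]
\end{enumerate}
\end{lem}
\begin{proof}
Take $p':X\to Z'$ from Theorem \ref{t.HK}(2). Put $p=(\pi_d,p')$, $\theta=p_*\mu$ and $Z=\supp\theta\subset X_d\times Z'$. The system $Z$ is of order $d$, hence distal. It is transitive because $\theta$ is ergodic, and so it is minimal. Let $q$ be the first projection, and let $f_U$ be a Borel version of $\E(1_U\mid Z)$.

The support $W\subset X\times Z$ of $(\mathrm{id},p)_*\mu$ is closed and invariant, projects onto $Z$, and is contained in $\{(x,z):\pi_dx=qz\}$. It is equal to this set. Indeed, if $\pi_dx'=qz$, choose $x$ with $(x,z)\in W$. Then $\pi_dx=\pi_dx'$, and $(x',z)\in W$ by Theorem \ref{t.top}(2). Consequently, if $z\in q^{-1}(\pi_dU)$ and $O$ is an open neighbourhood of $z$, then $U\times O$ meets $W$ and
\[
\int_Of_U\,d\theta=\mu(U\cap p^{-1}O)>0.
\]
This proves (1).

By telescoping, the difference in (2) is a sum of $2^d$ terms $\int H_n\,d\mu$. Here $H_n=\prod_\om h_\om\circ T^{n\cdot\om}$, the $h_\om$ are bounded and real, and one of them has the form $1_U-f_U\circ p$. The latter has zero conditional expectation on $Z$, hence on $Z'$. By ergodicity,
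\[
\E_{n\in F}\Big(\int H_n\,d\mu\Big)^2=\lim_{L\to\infty}\E_{n\in F}\E_{0\le k<L}\int H_n\cdot H_n\circ T^k\,d\mu.
\]
The right side is a limit of cubic averages of dimension $d+1$. By Theorem \ref{t.HK}(2) it tends to $0$ as $F\to\infty$, which gives (2).
\end{proof}

The following proposition is the heart of the proof. Note that $\delta$ is fixed in it.

\begin{prop}\label{p.fill}
Let $(X,T)$ be minimal, $\delta>0$, $x_N\in X$ and $F_N\to\infty$. Every limit point of the empirical measures of
\[
\big(\pi_dT^{n\cdot\one}x_N,\ \overline{P^n_\delta(x_N)}\big)_{n\in F_N}
\]
is concentrated on $\{(y,A)\in X_d\times2^X:\pi_d^{-1}(y)\subset A\}$.
\end{prop}
\begin{proof}
Fix an ergodic measure $\mu$ and use the notation of Lemma \ref{l.transfer}. Choose $z_N\in Z$ with $qz_N=\pi_dx_N$, and put
\[
\xi_{N,n}=\big(c_n(z_N),\,m_n,\,c_n(x_N),\,\overline{P^n_\delta(x_N)}\big)\in Z^{[d]}\times\J\times X^{[d]}\times2^X.
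\]
Passing to a further subsequence, we may assume that $z_N\to z$ and that the empirical measures of $(\xi_{N,n})_{n\in F_N}$ converge to a measure $\Lambda$. Write the points of this space as $(a,m,c,A)$. By Lemma \ref{l.lambda}, the law of $(a,m)$ is $\lambda_z$. Also $qa_\om=\pi_dc_\om$ almost surely for all $\om$. We must show that $\pi_d^{-1}(\pi_dc_\one)\subset A$ almost surely.

Let $U_\om$, $\om\ne\one$, be open sets of diameter less than $\delta$, and let $U_\one=V$ be any open set. Consider the open set
\[
O=\{c_\om\in U_\om\text{ for all }\om\ne\one,\text{ and }A\cap\overline V=\emptyset\}.
\]
If $\xi_{N,n}\in O$, then $\bigcap_\om T^{-n\cdot\om}U_\om=\emptyset$, since a point $u$ of this intersection would give $T^{n\cdot\one}u\in V\cap P^n_\delta(x_N)$. For $t>0$, Lemma \ref{l.transfer}(2) therefore shows that the proportion of $n\in F_N$ for which $\xi_{N,n}$ lies in
\[
O\cap\Big\{m\Big(\bigotimes_\om f_{U_\om}\Big)>t\Big\}
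\]
tends to $0$. This set is open, so it is $\Lambda$-null. Hence $m(\bigotimes_\om f_{U_\om})=0$ almost everywhere on $O$.

By Lemma \ref{l.support}, at almost every point of $O$ there is a vertex $\om$ with $a_\om\notin\supp(f_{U_\om}\theta)$. For this vertex, Lemma \ref{l.transfer}(1) gives $\pi_dc_\om\notin\pi_dU_\om$. The definition of $O$ forces $\om=\one$. Thus $\pi_d^{-1}(\pi_dc_\one)\cap V=\emptyset$ almost everywhere on $O$.

Let the sets $U_\om$, $\om\neq\one$, range over a finite open cover of $X$ by sets of diameter less than $\delta$, and let $V$ range over a countable base. Almost surely, every basic set whose closure misses $A$ also misses $\pi_d^{-1}(\pi_dc_\one)$. Since $A$ is closed, it contains this fibre.
\end{proof}

We can now prove the main result.

\begin{thm}\label{t.main}
Let $(X,T)$ be a minimal t.d.s.\ and $d\in\N$. For every $\Phi\in C(2^X)$,
\begin{equation}\label{e.law}
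\lim_{\delta\to0}M^-_\delta(\Phi)=\lim_{\delta\to0}M^+_\delta(\Phi)=\int_{X_d}\Phi(\pi_d^{-1}(y))\,d\nu_d(y).
\end{equation}
If $\Phi$ is monotone, then moreover
\begin{equation}\label{e.lower}
M^-_\delta(\Phi)\ge\int_{X_d}\Phi(\pi_d^{-1}(y))\,d\nu_d(y)\qquad\text{for every }\delta>0.
\end{equation}
\end{thm}
\begin{proof}
Let $\Phi$ be monotone. Choose $x_N$ and $F_N\to\infty$ along which the averages tend to $M^-_\delta(\Phi)$, and let $\Lambda$ be a limit point as in Proposition \ref{p.fill}. Its first marginal is invariant, so it equals $\nu_d$. Hence
\[
M^-_\delta(\Phi)=\int\Phi(A)\,d\Lambda(y,A)\ge\int\Phi(\pi_d^{-1}(y))\,d\nu_d(y).
\]
Together with Lemma \ref{l.upper}(2), this proves \eqref{e.law} for monotone $\Phi$, and hence for differences of continuous monotone functions. These differences form an algebra containing the constants. The algebra separates points, since it contains $A\mapsto\rho(x,A)$ for every $x$. By the Stone--Weierstrass theorem, \eqref{e.law} holds for all continuous $\Phi$.
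\end{proof}

Formula \eqref{e.intro} is the case $d=1$, $\Phi=\diam$.

\begin{rem}\label{r.noninv}
The theorem holds for minimal continuous maps that are not invertible, as considered in \cite{GJY}, with boxes in $\Z_+^d$. Let $\kappa:\tilde X\to X$ be the natural extension. Points in one fibre of $\kappa$ are asymptotic, so the map $\tilde X\to\tilde X_d$ factors through $\kappa$. This defines $\pi_d$ on $X$. Given $\delta$, there is $\delta'$ with $\kappa(P^n_{\delta'}(\tilde x))\subset P^n_\delta(\kappa\tilde x)$ for all $\tilde x$ and $n\in\Z_+^d$. So \eqref{e.lower} follows from the theorem for $\tilde X$ and the function $A\mapsto\Phi(\kappa A)$. The proof of Lemma \ref{l.upper} uses only the invertibility of $Y$.
\end{rem}

\section{Characterization of regular and almost finite-to-one extensions}

In this section we read off the size of the fibres of $\pi_d$ from the prediction sets.

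\begin{defn}
A t.d.s.\ is \textbf{diam-mean equicontinuous of order $d$} if for every $x\in X$
\[
\lim_{\delta\to0}\limsup_{N\to\infty}\E_{n\in[1,N]^d}\diam P^n_\delta(x)=0.
\]
It is \textbf{frequently stable of order $d$} if for every $x$ and $\ep>0$ there is $\delta>0$ such that $\{n:\diam P^n_\delta(x)<\ep\}$ has positive lower density along the boxes $[1,N]^d$.
\end{defn}

For $d=1$ these are the notions studied in \cite{GJY}. For $r=1$, each of them lies between conditions (2) and (3) of the corresponding corollary below.

\begin{cor}\label{c.regular}
Let $(X,T)$ be minimal and $d,r\in\N$. The following are equivalent.
\begin{enumerate}
\item $\#\pi_d^{-1}(y)\le r$ for $\nu_d$-a.e.\ $y$.
\item $M^+_\delta(\diam_{r+1})\to0$ as $\delta\to0$.
\item For every $\ep>0$ there are $x$ and $\delta$ with $M_*(\diam_{r+1}P^n_\delta(x))<\ep$.
\end{enumerate}
\end{cor}
\begin{proof}
Condition (1) says that $\int\diam_{r+1}(\pi_d^{-1}(y))\,d\nu_d(y)=0$. It implies (2) by \eqref{e.law}, and follows from (3) by \eqref{e.lower}. Clearly (2) implies (3).
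\end{proof}

\begin{cor}\label{c.almost}
Let $(X,T)$ be minimal and $d,r\in\N$. The following are equivalent.
\begin{enumerate}
\item $\#\pi_d^{-1}(y)\le r$ for a residual set of $y$.
\item For every $\ep>0$ there is $\delta>0$ with $BD_*\{n:\diam_{r+1}P^n_\delta(x)<\ep\}>0$ for all $x$.
\item For every $\ep>0$ there are $x$ and $\delta$ with $BD^*\{n:\diam_{r+1}P^n_\delta(x)<\ep\}>0$.
\end{enumerate}
\end{cor}
\begin{proof}
By Lemma \ref{l.usc} the sets $O_\ep=\{y:\diam_{r+1}(\pi_d^{-1}(y))<\ep\}$ are open.

Assume (1). Choose $y_0\in O_\ep$ and $\eta>0$ with $\diam_{r+1}(\pi_d^{-1}\bar B_{2\eta}(y_0))<\ep$, and take $\delta$ from Lemma \ref{l.upper}(1). Then $\diam_{r+1}P^n_\delta(x)<\ep$ whenever $\pi_dT^{n\cdot\one}x\in B_\eta(y_0)$. By minimality, this happens on a set of positive lower Banach density. So (2) holds, and (2) implies (3).

Assume (3). If $O_{2\ep}$ were empty, \eqref{e.lower} with $\Phi=\min(\diam_{r+1},2\ep)$ would give $M^-_\delta(\Phi)=2\ep$ for all $\delta$. As $\Phi\le2\ep$, the set in (3) would have Banach density zero for all $x$ and $\delta$. Hence every $O_\ep$ is non-empty. Given a non-empty open set $V\subset X_d$, choose $L$ such that every orbit enters $V$ within $L$ steps. By uniform continuity there is $\ep'>0$ with $T^kO_{\ep'}\subset O_\ep$ for $0\le k\le L$. So $O_\ep$ meets $V$. Thus $\bigcap_{\ep}O_\ep$ is residual.
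\end{proof}

\begin{rem}
The properties depend on $d$. A minimal $(d+1)$-step nilsystem that is not of order $d$ is diam-mean equicontinuous of order $d+1$. It is not frequently stable of order $d$, because an almost 1-1 factor map of a minimal distal system is a conjugacy.
\end{rem}

\section{Non-minimal systems}

In this section we determine what remains true without minimality. The limit law does not. Let $T$ be an increasing homeomorphism of $[0,1]$ whose fixed points are $0,\frac1k,\frac2k,\dots,1$, with $k\ge3$. Each point between two consecutive fixed points is proximal to both, so $X_d$ is trivial and its only fibre has diameter $1$. However, $\diam P^n_\delta(x)\le2/k$ for $\delta\le1/(2k)$.

The characterization of regularity does survive, in the following form. Call a t.d.s.\ \textbf{uniformly diam-mean equicontinuous of order $d$} if $M^+_\delta(\diam)\to0$ as $\delta\to0$. For $d=1$, compactness shows that this is Banach diam-mean equicontinuity, and the next theorem is due to Hauser \cite{Ha}.

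\begin{thm}\label{t.nonminimal}
Let $(X,T)$ be any t.d.s.\ and $d\in\N$. The following are equivalent.
\begin{enumerate}
\item $(X,T)$ is uniformly diam-mean equicontinuous of order $d$.
\item $\pi_d$ is regular.
\item There is a regular factor map from $X$ onto a system of order $d$.
\end{enumerate}
\end{thm}
\begin{proof}
Clearly (2) implies (3), and (3) implies (1) by Lemma \ref{l.upper}(2). Assume (1), and normalize so that $\diam X\le1$. Consider the invariant equivalence relation
\[
R=\{(x,x'):M^*(k\mapsto\rho(T^kx,T^kx'))=0\}.
\]
Given $\ep>0$, choose $\delta$ and a box $Q=[0,L)^d$ such that $\E_{n\in F}\diam P^n_\delta(x)<\ep$ for all $x$ and all translates $F$ of $Q$. The function
\[
w(A)=\E_{j\in Q}\diam(T^{j\cdot\one}A)
\]
is continuous on $2^X$. For every $A\in2^X$ and $n\in\Z^d$ we have
\begin{equation}\label{e.w}
w(A)\le\ep+\sum_{\om\ne\one}\frac{\#\{j\in Q:\diam(T^{n\cdot(\one-\om)+j\cdot\om}A)\ge\delta\}}{\#Q}.
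\end{equation}
To see this, pick $u\in A$. If $j\in Q$ is not counted in any term of the sum, then $T^{j\cdot\one}A\subset P^{j-n}_\delta(T^{n\cdot\one}u)$. Now use the box $F=Q-n$.

\medskip
\noindent{\bf Claim:} Suppose that $A_i\to A$ in $2^X$, that $n_i\in\Z^d$, and that for each $\om\ne\zero$ the sets $T^{n_i\cdot\om}A_i$ converge to a finite subset $A^\om$ of an $R$-class. Then $w(T^kA)\le\ep$ for all $k\in\Z$.
\medskip

Apply \eqref{e.w} to $T^kA_i$ with $n=n_i+l$, and let $i\to\infty$. For every $l\in\Z^d$ we get
\[
w(T^kA)\le\ep+\sum_{\om\ne\one}\frac{\#\{j\in Q:\diam(T^{k+l\cdot(\one-\om)+j\cdot\om}A^{\one-\om})\ge\delta\}}{\#Q}.
\]
Each set $\{s\in\Z:\diam(T^sA^{\one-\om})\ge\delta\}$ has Banach density zero. Averaging over $l\in[0,N)^d$ and letting $N\to\infty$ proves the claim.

Note also that if $w(T^kA)\le\ep$ for all $k$, then $M^*(k\mapsto\diam T^kA)\le\ep$. This follows by averaging over long intervals of $k$.

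Taking $n_i=0$ and $A_i=A$ in the claim, we see that $w(A)\le\ep$ for every finite subset $A$ of an $R$-class. By continuity this holds for all limits of such sets. In particular $w(T^k\{x,x'\})\le\ep$ for all $(x,x')\in\overline R$ and all $k$. As $\ep$ is arbitrary, $R$ is closed. Let $\pi:X\to Y=X/R$ be the quotient map. Each fibre is a limit of its finite subsets, so for every invariant measure $\nu$ on $Y$
\[
\int\diam(\pi^{-1}(y))\,d\nu(y)=\int w(\pi^{-1}(y))\,d\nu(y)\le\ep.
\]
Hence $\pi$ is regular.

Let $(y,y')\in\RP(Y)$. Lift the points in the definition of $\RP$ to $X$ and pass to a subsequence. We obtain $u_i\to u\in\pi^{-1}(y)$, $u_i'\to u'\in\pi^{-1}(y')$ and $n_i\in\Z^d$ such that $(T^{n_i\cdot\om}u_i,T^{n_i\cdot\om}u_i')$ converges to a pair in $R$ for each $\om\ne\zero$. The claim with $A_i=\{u_i,u_i'\}$, applied for every $\ep$, gives $(u,u')\in R$. So $y=y'$, and $Y$ is of order $d$. Finally, pairs in $R$ are proximal, so they are identified in every factor of order $d$. Thus $\pi=\pi_d$.
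\end{proof}

For $d\ge2$ it is essential that the supremum over $x$ in $M^+_\delta$ is taken before the limit over boxes. It is not even enough that the Banach means be small uniformly in $x$.

\begin{exmp}\label{x.uniform}
For every $d\ge2$ there is a t.d.s.\ such that
\[
\lim_{\delta\to0}\,\sup_{x\in X}M^*(\diam P^n_\delta(x))=0,
\]
but $\pi_d$ is not regular.

Let $\mathbb T=\R/\Z$ and $E=\{\frac j{d+1}:0\le j\le d-1\}\subset\mathbb T$, and let $h(t)$ be the distance from $t$ to $E$. Choose $\alpha_i\to0$ such that $1,\alpha_i,\alpha_{i+1}$ are rationally independent for each $i$. In $\mathbb T\times\R^2$ with the maximum metric, let
\[
X=\{(t,(-1)^ih(t),1/i):t\in\mathbb T,\ i\in\N\}\cup\{(t,\pm h(t),0):t\in\mathbb T\}.
\]
Let $T$ act by $t\mapsto t+\alpha_i$ on the circle at height $1/i$, and fix every point at height $0$. This is a homeomorphism, and it preserves the sign in front of $h$. Write $t(x)$ for the first coordinate of $x$.

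Let $u$ be as in the definition of $P^n_\delta(x)$, and put $\om'=(0,1,\dots,1)$. We have
\[
t(T^{n\cdot\one}u)=t(T^{n\cdot\om'}u)+t(T^{n_1}u)-t(u),
\]
and likewise for $x$. Since $d\ge2$, the three vertices on the right differ from $\one$. So the first coordinates of $T^{n\cdot\one}u$ and $T^{n\cdot\one}x$ differ by less than $3\delta$. If $u$ and $x$ have the same sign, it follows that $\rho(T^{n\cdot\one}u,T^{n\cdot\one}x)<3\delta$. If they have opposite signs, then $h(t(T^{n_1}x))<\delta$. When $x$ has height $0$, this gives $\rho(T^{n\cdot\one}u,T^{n\cdot\one}x)<5\delta$. When $x$ has height $1/i$, it confines $n$ to a set of upper Banach density at most $2d\delta$. As $\diam X\le1$, we obtain $M^*(\diam P^n_\delta(x))\le(10+2d)\delta$ for every $x$.

On the other hand, for even $i$ choose $l_i\in\N$ such that $l_i\alpha_i$ and $l_i\alpha_{i+1}$ are within $1/i$ of $\frac1{d+1}$ in $\mathbb T$. Put $n_i=(l_i,\dots,l_i)$ and $u_i=(0,0,1/i)$. As $i\to\infty$ through even values, $T^{n_i\cdot\om}u_i$ and $T^{n_i\cdot\om}u_{i+1}$ have the same limit for $\om\ne\one$. For $\om=\one$ they tend to the two distinct fixed points $(\frac d{d+1},\pm\frac1{d+1},0)$. These points are therefore regionally proximal of order $d$. Their common image in $X_d$ carries an invariant Dirac measure, so $\pi_d$ is not regular.
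\end{exmp}

\section{Actions of amenable groups}

In this section we prove the limit law of order one for a countable amenable group $\Gamma$ acting minimally on a compact metric space $X$. Let $\pi:X\to Y$ be the maximal equicontinuous factor, with an invariant metric and invariant measure $\nu$. Here $M^+_\delta(\Phi)$ is the supremum, over all left F\o lner sequences $(F_N)$, of
\[
\limsup_{N\to\infty}\,\sup_{x\in X}\E_{g\in F_N}\Phi(gB_\delta(x)),
\]
and $M^-_\delta(\Phi)$ is defined with infima and $\liminf$.

The following lemma goes back to McMahon \cite{M}. We include its short proof.

\begin{lem}\label{l.McMahon}
Let $\Gamma$ act by homeomorphisms on a compact metric space $\Omega$, preserving a probability measure $\Lambda$. Let $W\subset X\times\Omega$ be closed and invariant, with sections $W[u]\subset\Omega$. If $\pi u=\pi v$, then $\Lambda(W[u]\triangle W[v])=0$.
\end{lem}
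\begin{proof}
If $u_i\to u$, every neighbourhood of $W[u]$ eventually contains $W[u_i]$. So $\Lambda(W[u_i]\setminus W[u])\to0$. In particular $u\mapsto\Lambda(W[u])$ is upper semicontinuous. It is invariant, and hence constant by minimality. It follows that $u\mapsto W[u]$ is a continuous equivariant map into the measure algebra of $\Lambda$, on which $\Gamma$ acts by isometries. Its image is an equicontinuous factor of $X$, so the map factors through $\pi$.
\end{proof}

\begin{thm}\label{t.amenable}
For every $\Phi\in C(2^X)$,
\[
\lim_{\delta\to0}M^-_\delta(\Phi)=\lim_{\delta\to0}M^+_\delta(\Phi)=\int_Y\Phi(\pi^{-1}(y))\,d\nu(y).
\]
If $\Phi$ is monotone, then $M^-_\delta(\Phi)$ is at least this integral for every $\delta>0$.
\end{thm}
\begin{proof}
As before, we may assume that $\Phi$ is monotone. Given $\eta>0$, for small $\delta$ we have $gB_\delta(x)\subset\pi^{-1}\bar B_\eta(g\pi x)$ for all $g$ and $x$. The upper bound follows from Lemma \ref{l.usc} and the unique ergodicity of $Y$. Every $\delta$-ball contains one of finitely many fixed $\delta/2$-balls, so it suffices to prove the lower bound for a fixed ball $B=B_\delta(x)$.

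Let $K$ be the closure of the image of $\Gamma$ in the isometry group of $Y$. It is a compact group acting transitively on $Y$. Put $B_0=\overline B$, and let $B_1,B_2,\dots$ be the closed balls with positive rational radii and centres in a countable dense subset of $X$. Let $\Omega$ be the orbit closure of $\xi_0=(e,B_0,B_1,\dots)$ in $K\times(2^X)^{\Z_+}$, and write its points as $\xi=(k,A_0,A_1,\dots)$. Let $\Lambda$ be any limit point of the empirical measures of $(g\xi_0)_{g\in F_N}$. It is invariant, so $k$ is Haar distributed. Put $y=\pi x$. Since $ky$ has law $\nu$, it is enough to show that
\begin{equation}\label{e.goal}
\pi^{-1}(ky)\subset A_0\qquad\Lambda\text{-almost surely.}
\end{equation}

Fix an invariant measure $\mu$ on $X$. It has full support, and $A\mapsto\mu(A)$ is upper semicontinuous on $2^X$. So throughout $\Omega$ we have
\[
\pi A_j=k\pi B_j,\qquad\mu(A_j)\ge\mu(B_j)>0,\qquad A_j\subset A_0\ \text{ whenever }B_j\subset B.
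\]
Let $V\subset X$ be open, let $C=\{\xi:A_0\cap V=\emptyset\}$, and suppose $B_j\subset B$. For $v\in V$, the set $\{\xi:v\in A_j\}$ is disjoint from $C$. Lemma \ref{l.McMahon}, with $W=\{(u,\xi):u\in A_j\}$, gives $\Lambda(C\cap\{u\in A_j\})=0$ for every $u\in\pi^{-1}\pi V$. By Fubini's theorem, $\mu(A_j\cap\pi^{-1}\pi V)=0$ almost everywhere on $C$. As $\mu(A_j)>0$, it follows that $k\pi B_j\not\subset\pi V$ almost everywhere on $C$. Each point of $B$ lies in arbitrarily small balls $B_j\subset B$. Therefore
\[
k\pi B\cap\inte(\pi V)=\emptyset\qquad\text{almost everywhere on }C.
\]

A factor map of minimal systems is semi-open, so $\pi U\subset\overline{\inte(\pi U)}$ for every open set $U$. Put $O=\inte(\pi B)$. Then $y\in\overline O$, and $kO\cap\pi V=\emptyset$ almost everywhere on $C$. The map $k\mapsto ky$ is open, so there are $k_i\to e$ with $k_iy\in O$. Let $\chi(k)=1_{\pi V}(ky)$. Then $\chi(kk_i)=0$ almost everywhere on $C$, while $\chi(\,\cdot\,k_i)\to\chi$ in $L^1(K)$. Hence $ky\notin\pi V$ almost everywhere on $C$. Letting $V$ range over a countable base gives \eqref{e.goal}.
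\end{proof}

With Theorem \ref{t.amenable} in place of Theorem \ref{t.main}, the proofs in Section 5 apply to $\Gamma$-actions for $d=1$, with Banach means taken over left F\o lner sequences. In particular we have the following.

\begin{cor}
For a minimal action of a countable amenable group, almost every fibre of the maximal equicontinuous factor has at most $r$ points if and only if $M^+_\delta(\diam_{r+1})\to0$ as $\delta\to0$.
\end{cor}

For $d\ge2$ our proof relies on the structure theory of a single transformation, and we leave the following open.

\begin{ques}
Does Theorem \ref{t.main} hold for $d\ge2$ for minimal actions of all countable abelian groups?
\end{ques}

\end{document}
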